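# Shotgun assembly of preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large $r$ must be for a preferential attachment graph on $n$ vertices to be determined by the multiset of its unlabeled balls of radius $r$. When every vertex arrives with $m\ge2$ edges, we prove that the smallest such radius is $\log_m\log n+O(1)$ with high probability. This holds for every power-law exponent, and also for uniform attachment. For preferential attachment trees the radius is $(1/2+o(1))\log n/\log\log n$. This settles the shotgun assembly problem of Mossel and Ross for these models. The proof splits the graph at a degree threshold. Vertices above it are recognized from the degrees of their neighbors, and the rest of the graph has so few short cycles that only small pieces of it remain ambiguous.

## 1 Introduction

*Shotgun assembly* is the task of recovering a large structure from small overlapping pieces whose positions are unknown. The classical example is the reading of a DNA sequence from short fragments. Mossel and Ross [15] introduced a version for networks: one is given the ball of radius $r$ around each vertex, without vertex labels, and must recover the graph up to isomorphism.

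Most of the work on unlabeled graphs concerns homogeneous models. For Erdős–Rényi graphs of growing average degree, see Gaudio and Mossel [7], Huang and Tikhomirov [9], and Johnston, Kronenberg, Roberts, and Scott [11]. For constant average degree, Ding, Jiang, and Ma [6] found the sharp asymptotics of the required radius, which is of order $\log n$. For random regular graphs, Huang, Mossel, Sun, Zhang, and Zhou [10] determined it up to an additive constant.

Mossel and Ross asked for the problem to be studied in more realistic network models. The standard such model is preferential attachment, and for it we know of no earlier bound except the trivial one by the diameter. The closest result is due to Łuczak, Magner, and Szpankowski [13]. They prove that the Barabási–Albert graph with $m\ge3$ is asymmetric, using the fact that its oldest vertices are recognized by their degrees. The usual route to assembly is to show that all balls are distinct. That route is not available in general: for $m=2$, the graph has nontrivial automorphisms with probability bounded away from zero (Magner, Janson, Kollias, and Szpankowski [14]). Moreover, a ball that contains a hub can be very large and far from a tree.

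In this paper we determine the assembly radius of preferential attachment graphs, up to an additive constant when $m\ge2$ and asymptotically when $m=1$. In both cases the leading term does not depend on the power-law exponent.

We treat vertices of high and low degree separately. A split of this kind was used for the assembly of Erdős–Rényi graphs in [11]. As in the work of Devroye, Lugosi, and Maitra [5] on root finding, the threshold is placed so that all of the first $n^\gamma$ vertices lie above it, for some $\gamma>0$. Below the threshold, any given edge then has polynomially small probability.

### 1.1 Model definition and main results

Graphs may have parallel edges, and isomorphisms preserve multiplicities.

**Definition 1.1 (Attachment graphs).** Fix an integer $m\ge1$ and $\delta\in(-m,\infty)$. The *preferential attachment graph* $G_n$ has vertex set $[n]$ and is built as follows.

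- (i) Vertex $2$ sends $m$ edges to vertex $1$.
- (ii) For $t=3,\dots,n$, vertex $t$ sends $m$ edges, one after another. Each goes to a vertex $y<t$, chosen with probability proportional to $\delta$ plus the current degree of $y$.

By $\delta=\infty$ we mean *uniform attachment*, in which the choices are independent and uniform on $[t-1]$.

The case $\delta=0$ is the Barabási–Albert model. For finite $\delta$, the degrees follow a power law with exponent $3+\delta/m$, which can be any number larger than $2$.

**Definition 1.2 (Assembly radius).** The *$r$-ball* of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. The *$r$-deck* of a graph $G$ is the multiset of the isomorphism types of its $r$-balls. The *assembly radius* $r_*(G)$ is the least $r$ such that every graph with the same $r$-deck as $G$ is isomorphic to $G$.

The $r$-deck determines all decks of smaller radius, so assembly is possible exactly when $r\ge r_*(G)$.

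**Theorem 1.3.** *Let $m\ge2$ and $\delta\in(-m,\infty]$. There is a constant $C=C(m,\delta)$ such that*
$$\lim_{n\to\infty}\mathbb P\big(\,|r_*(G_n)-\log_m\log n|\le C\,\big)=1 .$$

For comparison, the diameter is of order $\log n$ when $\delta>0$; see [8]. Trees need a much larger radius.

**Theorem 1.4.** *Let $m=1$ and $\delta\in(-1,\infty)$. Then $r_*(G_n)\log\log n/\log n\to1/2$ in probability.*

The upper bounds use only part of the information in a ball. A walk is *non-backtracking* if it never crosses the same edge twice in a row.

**Definition 1.5 (Views).** The *$k$-view* $V_k(v)$ is the rooted tree whose nodes are the non-backtracking walks of length at most $k$ from $v$, each joined to its one-step extensions. The vertex $v$ is *$k$-ambiguous* if another vertex of the graph has an isomorphic $k$-view.

The $k$-ball determines the $k$-view. Both bounds in Theorem 1.3 rest on the following result.

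**Theorem 1.6.** *Let $m\ge2$ and $\delta\in(-m,\infty]$. There are positive integers $C$ and $M$, depending only on $m$ and $\delta$, such that for $R=\lceil\log_m\log n\rceil+C$, with high probability, every connected set of $R$-ambiguous vertices of $G_n$ has at most $M$ elements.*

**Remark 1.7 (Algorithms).** Two vertices have isomorphic $k$-views exactly when $k$ rounds of color refinement give them the same color; see [12]. Hence, for $m\ge2$, the assembly procedure in the proof of Lemma 2.3 below runs in polynomial time.

The proofs go as follows. High-degree vertices are not even $2$-ambiguous. Around any two low-degree vertices, the low-degree part of the graph has a bounded number of independent cycles. A tree-like branch of depth $r$ contains a complete $m$-ary tree of ancestors, and resampling the top $m^r$ edges of that tree shows that the branch has a prescribed shape with probability at most $e^{-cm^r}$. Thus, once $m^r$ is a large multiple of $\log n$, an ambiguous vertex has no such branch. Since there are few cycles, this gives Theorem 1.6. When $m^r$ is a small multiple of $\log n$, the graph contains two ancestor trees that receive no other edges. Exchanging two of their branches changes the graph but not its deck.

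**Notation.** Logarithms without a base are natural, $[n]=\{1,\dots,n\}$, and $d(y)$ is the degree of $y$ in $G_n$. The *largest atom* of a discrete random variable $X$ is $\max_x\mathbb P(X=x)$. Inequalities are claimed only for large $n$. Throughout, $L=\log^{10}n$.

**Organization of the rest of the paper.** Section 2 collects the tools. Section 3 treats the vertices of high degree, and Section 4 proves Theorem 1.6. Theorems 1.3 and 1.4 are proved in Sections 5 and 6. Section 7 discusses the scope of the method.

## 2 Preliminary results

### 2.1 Conditionally independent edges

We call the $i$-th edge sent by $t$ the *slot* $(t,i)$. Its *owner* is $t$, and its other endpoint is its *target*. Given positive weights $w_1,w_2,\dots$ with partial sums $W_t$, consider the graph in which the targets are independent and each slot of $t$ has target $y<t$ with probability
$$p(t,y)=w_y/W_{t-1}.$$
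We set $p(t,y)=0$ for $y\ge t$. Uniform attachment is the case $w\equiv1$.

For finite $\delta$ we use the Pólya urn representation of Berger, Borgs, Chayes, and Saberi [1]; see [8, Chapter 5] for the full range $\delta>-m$. Let
$$\psi_j\sim\mathrm{Beta}\big(m+\delta,\ (2j-3)m+(j-1)\delta\big),\qquad j\ge2,$$
be independent, and put $W_t=w_1\prod_{j=2}^t(1-\psi_j)^{-1}$, so that $w_j=\psi_jW_j$. The representation states that the graph generated from these random weights has the law of $G_n$. The value of $w_1>0$ does not affect the graph.

Put $\chi=(m+\delta)/(2m+\delta)\in(0,1)$ for finite $\delta$, and $\chi=1$ for $\delta=\infty$. Call $y$ *regular* if $y^{\chi-1}\le w_y\le4y^{\chi-1}$.

**Lemma 2.1.** *There are $\kappa,\rho>0$, depending only on $m$ and $\delta$, such that almost surely, for a suitable $w_1$:*

- *(W1) $W_t/t^\chi\to1$;*
- *(W2) $y^{-\kappa}\le w_y\le y^{\chi-1}\log^2y$ for all large $y$;*
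- *(W3) for all large $t$ and all $\ell\ge\sqrt t$, the interval $(t,t+\ell]$ contains at least $\rho\ell$ regular vertices.*

*Proof.* This is trivial for $\delta=\infty$. For finite $\delta$ we have $\mathbb E\psi_j=\chi/j+O(j^{-2})$ and $\mathbb E\psi_j^2=O(j^{-2})$. Hence $\sum\psi_j^2$ and $\sum(\psi_j-\chi/j)$ converge almost surely, and so does $\log W_t-\chi\log t$. This gives (W1), and then $w_j\sim(j\psi_j)j^{\chi-1}$.

For large $j$, the density of $j\psi_j$ is at most $Cx^{m+\delta-1}e^{-cx}$ for constants $c,C>0$. By the Borel–Cantelli lemma, eventually $j^{-2/(m+\delta)}\le j\psi_j\le\frac12\log^2j$. This gives (W2) with $\kappa=1+2/(m+\delta)$.

Finally, $j\psi_j$ converges in law to a gamma variable, so $\mathbb P(2\le j\psi_j\le3)$ has a positive limit $2\rho$. Hoeffding's inequality and the Borel–Cantelli lemma give (W3). ∎

From now on we fix weights satisfying (W1)–(W3), so that the targets are independent. The meaning of "large $n$" may depend on the weights, but the constants in our conclusions do not. The theorems then follow by bounded convergence.

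Three consequences are used repeatedly. For large $t\le n$ and all $y$,
$$p(t,y)\le2w_yt^{-\chi}\le2t^{-\chi}\log^2n. \tag{2.1}$$
For large regular $y$ and $t>y$,
$$\frac1{2t}\le p(t,y)\le\frac8y. \tag{2.2}$$
The number of slots with target $y$ is a sum of independent Bernoulli variables, with total mean $\mu_y=m\sum_{t\le n}p(t,y)$. By Chernoff's bound, with high probability,
$$|d(y)-\mu_y|\le(\mu_y+L)/20\quad\text{for all }y\in[n]. \tag{2.3}$$

### 2.2 Anti-concentration of tree shapes

We use the Kolmogorov–Rogozin inequality [16]: if independent integer-valued random variables have largest atoms $a_1,\dots,a_k$, then the largest atom of their sum is at most $C_0(\sum_i(1-a_i))^{-1/2}$, where $C_0$ is an absolute constant.

**Lemma 2.2.** *For $m\ge2$ and $\eta>0$ there is $k_0$ with the following property. Let $\tau$ be a finite rooted tree that contains a complete $m$-ary tree $U$ of depth $r\ge k_0$ with the same root. Attach $X_f$ new leaves to each node $f$ of $U$ at depth $r$, where the $X_f$ are independent and have largest atoms at most $1-\eta$. Then the resulting tree is isomorphic to any given rooted tree with probability at most $\exp(-m^{r-k_0})$.*

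*Proof.* For $x\in U$, let $\tau_x$ be the subtree formed by $x$ and its descendants in the enlarged tree. Let $a_j$ be the largest atom of the isomorphism type of $\tau_x$, maximized over $x\in U$ at depth $r-j$. The size of such a $\tau_x$ is a constant plus a sum of $m^j$ of the $X_f$, so $a_j\le C_0(\eta m^j)^{-1/2}$. Choose $k_0$ so that this bound gives $m!\,a_{k_0}\le1/e$.

The type of $\tau_x$ is the multiset of the types of the subtrees at the children of $x$. The subtrees at children outside $U$ are deterministic. Prescribing the type of $\tau_x$ therefore prescribes the multiset of types of the $m$ remaining subtrees, which are independent. Hence $a_{j+1}\le m!\,a_j^m$. Since $m\ge2$, this gives $m!\,a_{j+1}\le(m!\,a_j)^m$, and the lemma follows by induction. ∎

### 2.3 Assembly from views

The next lemma is a form of the overlap method of [15], with the leftover components handled as in [11]. A *$k$-cluster* is a component of the subgraph induced by the $k$-ambiguous vertices. A *$D$-center* of a cluster is a vertex from which the whole cluster can be reached by paths of length at most $D$ inside it.

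**Lemma 2.3.** *If every $k$-cluster of $G$ has a $D$-center, then $r_*(G)\le k+D+1$.*

*Proof.* Let $G'$ have the same $(k+D+1)$-deck as $G$. The two graphs then have the same multiset of $k$-views. Name each unambiguous vertex by the type of its view. In either graph, the ball of $x$ determines the $k$-views of all vertices within distance $D+1$ of $x$. It therefore shows which of them are ambiguous, and gives the names of the others. In particular, the number of edges between any two names is the same in $G$ and $G'$.

The *type* of a cluster is its isomorphism class, with each vertex marked by the multiset of names at the other ends of its edges leaving the cluster. The ball of an ambiguous vertex shows whether it is a $D$-center and, if so, the type of its cluster. The number of $D$-centers in a cluster depends only on its type. Hence each type that has a $D$-center occurs equally often in $G$ and $G'$. These clusters cover all ambiguous vertices of $G$, and therefore, by counting, all those of $G'$. Matching equal names and clusters of equal type gives an isomorphism. ∎

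## 3 Identifying the vertices of high degree

We define the split through the weights, so that it is deterministic. For finite $\delta$, put
$$\Lambda=m\sum_{t=2}^n\frac1{W_{t-1}}\sim\frac{m\,n^{1-\chi}}{1-\chi},\qquad\gamma=\frac{1-\chi}{2\kappa},$$
and call $y\in[n]$ *heavy* if $w_y\Lambda\ge L$. For $\delta=\infty$, put $\gamma=1/100$ and call $y$ heavy if $y\le n^\gamma$. All other vertices are *light*.

In both cases every $y\le n^\gamma$ is heavy. For finite $\delta$ this holds because (W2) gives $w_y\ge n^{-\kappa\gamma}$ for such $y$. Light vertices have $\mu_y\le L$, so on the event (2.3) their degrees are at most $2L$.

**Proposition 3.1.** *Suppose that $\delta<\infty$ or $m\ge2$. With high probability, no heavy vertex is $2$-ambiguous.*

The $2$-view of a vertex records the multiset of degrees at the other ends of its edges. Czajka and Pandurangan [4] used this statistic to label Erdős–Rényi graphs. We control it by resampling edges in a way that leaves the relevant degrees unchanged.

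### 3.1 Preferential attachment

Let $\delta<\infty$ and $n_1=\lfloor n(\log n)^{-6/(1-\chi)}\rfloor$. If $w_y\Lambda\ge L/2$, then (W2) gives $(n/y)^{1-\chi}=\Omega(\log^8n)$. Since $n_1=o(n)$, we obtain, uniformly in $y$,
$$w_y\Lambda\ge L/2\quad\Longrightarrow\quad y\le n_1\ \text{ and }\ \mu_y=(1-o(1))\,w_y\Lambda. \tag{3.1}$$

**Lemma 3.2.** *With high probability, for every heavy $h$, the neighbors of $h$ in $(n_1,2n_1]$ have at least $\log^2n$ distinct degrees.*

*Proof.* Fix a heavy $h$ and put $q=2\lceil\log^2n\rceil$. Reveal all slots with owner at most $n/2$, and call the other slots *late*. By (W3), the expected number of regular vertices in $(n_1,2n_1]$ whose first slot has target $h$ is $\Omega(n_1^{1-\chi}w_h)=\Omega(\log^4n)$. So, with probability $1-o(1/n)$, we can pick $q$ such vertices $x_1,\dots,x_q$.

For $i=1,\dots,q$ in turn, reveal which late slots have target $x_i$. This determines $d(x_i)$. Given the past, the late slots not yet assigned hit $x_i$ independently, each with probability $\Theta(n_1^{\chi-1}n^{-\chi})=\Theta(n^{-1}\log^6n)$. If at least $n/4$ of them remain, the Kolmogorov–Rogozin inequality bounds the largest conditional atom of $d(x_i)$ by $O(\log^{-3}n)$.

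Call $i$ a *repeat* if at least $n/4$ late slots remain before step $i$ and $d(x_i)=d(x_j)$ for some $j<i$. Each $i$ is a repeat with conditional probability $O(1/\log n)$. The probability of at least $q/2$ repeats is therefore at most $2^q\,O(1/\log n)^{q/2}=o(1/n)$. Take a union bound over $h$. Finally, on the event (2.3) each $x_i$ has degree at most $L$, so at least $n/4$ late slots always remain. ∎

*Proof of Proposition 3.1 for $\delta<\infty$.* Suppose that (2.3) holds, $h$ is heavy, and $d(h')=d(h)$. By (3.1), $\mu_h\ge0.99L$, so (2.3) forces $0.8\le\mu_{h'}/\mu_h\le1.25$. In particular $w_{h'}\Lambda\ge\mu_{h'}\ge L/2$. By (3.1) again, it suffices to treat pairs $h\ne h'$ with $h,h'\le n_1$ and $1/2\le w_{h'}/w_h\le2$.

Fix such a pair. Call a slot *undecided* if its owner exceeds $n_1$ and its target lies in $\{h,h'\}$. Reveal the set of undecided slots and the targets of all other slots. This determines the degree of every vertex other than $h$ and $h'$. Conditionally, the undecided slots choose $h$ independently, with probability $w_h/(w_h+w_{h'})\in[1/3,2/3]$.

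For $z\in\{h,h'\}$, let $N_j(z)$ count the edges between $z$ and the vertices of degree $j$ outside $\{h,h'\}$. If the two $2$-views are isomorphic, then $d(h)=d(h')$, so edges between $h$ and $h'$ contribute equally to both. Hence $N_j(h)=N_j(h')$ for all $j$.

The differences $N_j(h)-N_j(h')$ are conditionally independent. The $j$-th has largest atom at most $2/3$ if some undecided slot has an owner of degree $j$. The number of such $j$ is determined by what was revealed, and it is at least $\log^2n$ on the event of Lemma 3.2. So the probability that this event holds and the two views are isomorphic is at most $(2/3)^{\log^2n}$. A union bound over the pairs finishes the proof. ∎

### 3.2 Uniform attachment

Let $\delta=\infty$ and $m\ge2$. Put $n_0=\lfloor n^{1/100}\rfloor$ and $j_0=\lfloor1.5\log n\rfloor$. Every heavy $y$ has $\mu_y\ge1.9\log n$, so Chernoff's bound gives $\mathbb P(d(y)\le j_0)\le n^{-0.04}$. Hence, with high probability,
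$$d(y)>j_0\quad\text{for all }y\le n_0. \tag{3.2}$$
This is the counterpart for $m\ge2$ of [5, Lemma 2.5]. Let $k_j$ be the number of slots with a heavy target and a light owner of degree $j$.

**Lemma 3.3.** *With high probability, $k_j=(1+o(1))n_0$ uniformly over $m\le j\le j_0$.*

*Proof.* The degree of $t$ is independent of the targets of its own slots. By Le Cam's inequality, $d(t)-m$ is within total variation distance $O(1/t)$ of a Poisson variable with mean $m\log(n/t)$. The function $g(x)=e^{-x}x^{j-m}/(j-m)!$ is $1$-Lipschitz and at most $1$. Therefore
$$\frac{\mathbb Ek_j}{n_0}=\sum_{t=n_0+1}^n\frac m{t-1}\,\mathbb P(d(t)=j)=\int_0^{m\log(n/n_0)}g(x)\,dx+O(1/n_0).$$
The integral is $1-o(1)$ uniformly in $j$, since $g$ is a gamma density with mean and variance at most $1.5\log n$, while $m\log(n/n_0)\ge1.98\log n$.

Resampling one slot of $t$ changes $k_j$ by at most $2m+1$. It changes nothing unless the old or the new target is heavy or owns a slot with a heavy target, and this has probability $O(n_0t^{-1}\log n)$. The Efron–Stein inequality gives $\operatorname{Var}k_j=O(n_0\log^2n)$. Now apply Chebyshev's inequality with deviation $n_0^{2/3}$, and sum over $j$. ∎

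*Proof of Proposition 3.1 for $\delta=\infty$.* Fix $h\le n_0$ and $h'\ne h$, and put $Z=[n_0]\setminus\{h'\}$. This time, call a slot undecided if its owner is light and its target lies in $Z$. Reveal the set of undecided slots and all other targets. The degrees of the light vertices are then known, and the undecided slots have independent uniform targets in $Z$.

Let $N_j(z)$ count the edges between $z$ and the light vertices of degree $j$. The numbers $N_j(h')$ are known. The numbers $N_j(h)$ are conditionally independent with laws $\mathrm{Bin}(k_j',1/|Z|)$, where $k_j'$ is known and $k_j-d(h')\le k_j'\le k_j$. On the events of (2.3) and Lemma 3.3, each of these laws with $m\le j\le j_0$ has mean $1+o(1)$, and hence largest atom $e^{-1}+o(1)$.

Under (3.2), isomorphic $2$-views force $N_j(h)=N_j(h')$ for all $j\le j_0$. The probability that this happens together with the three events above is at most $(e^{-1}+o(1))^{j_0-m+1}=n^{-1.5+o(1)}$. There are at most $n^{1.01}$ pairs $(h,h')$. ∎

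## 4 Identifying the vertices of low degree

In this section $m\ge2$, and we prove Theorem 1.6. By (2.1),
$$\pi:=\max\{p(t,y):\ n^\gamma/8<t\le n,\ y<t\}\le n^{-\gamma\chi+o(1)}. \tag{4.1}$$

### 4.1 Light neighborhoods have few cycles

The *light distance* is the graph distance in the subgraph induced by the light vertices. Put $\ell=\lfloor(\log\log n)^2\rfloor$. For light vertices $u$ and $v$, possibly equal, let $F(u,v)$ be the graph formed by all edges that have an endpoint within light distance $\ell$ of $\{u,v\}$. This graph may contain heavy vertices.

**Lemma 4.1.** *Let $s=\lceil3/(\gamma\chi)\rceil$. With high probability, $|E(F(u,v))|-|V(F(u,v))|\le s$ for all light $u,v$.*

*Proof.* On the event (2.3), $F(u,v)$ has at most $N=4(2L)^{\ell+1}=n^{o(1)}$ edges. Fix $u,v$ and explore $F(u,v)$ by breadth-first search, processing only the vertices within light distance $\ell$ of $\{u,v\}$. To process $x$, reveal the targets of its unrevealed slots, one at a time. Then ask, for each unrevealed slot with owner larger than $x$, whether its target is $x$. Abort if more than $N$ edges are found.

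Call an edge *surplus* if both of its endpoints were already discovered when it was found. Every other edge discovers a new vertex, so it suffices to bound the number of surplus edges.

Only a query about a slot with an already discovered owner can produce a surplus edge, and there are at most $m(N+3)^2$ such queries. Each queried slot has an owner larger than $n^\gamma$. Given the past, its law is the original one conditioned to avoid at most $N+2$ vertices. So a query produces a surplus edge with conditional probability at most $2\pi(N+2)$. The probability of at least $s$ surplus edges is thus at most $(2m\pi(N+3)^3)^s\le n^{-3+o(1)}$. Sum over $u$ and $v$. ∎

### 4.2 Tree-like branches do not repeat

A *dart* is a slot together with a direction of travel. It is *ascending* if it leads from the owner to the target. The *branch* $T_k(e)$ of a dart $e$ is the tree of non-backtracking walks that start with $e$ and take at most $k$ further steps. Its root is the one-step walk $e$, at depth $0$.

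Let $k_0$ be given by Lemma 2.2 with $\eta=\rho/128$, and put
$$r=\lceil\log_m\log n\rceil+k_0+2.$$

**Proposition 4.2.** *With high probability, there is no pair of darts $e,e'$ such that*

- *(a) $e$ is ascending, and the nodes of $T_r(e)$ end at distinct light vertices;*
- *(b) no node of $T_r(e')$ ends at the same vertex as a node of depth $r$ of $T_r(e)$;*
- *(c) $T_{r+1}(e)$ and $T_{r+1}(e')$ are isomorphic.*

We first show that the degree of a random target is not concentrated on one value. It is enough to look at its parity.

**Lemma 4.3.** *With high probability, for all $t\in(n^\gamma,n]$ and $\sigma\in\{0,1\}$,*
$$\sum_{y<t}p(t,y)\,\mathbf 1\{d(y)\equiv\sigma \bmod 2\}\ge\rho/64 .$$

*Proof.* For $n^\gamma/8<2^j\le n/4$, let $I_j$ be the set of regular vertices in $(2^j,2^{j+1}]$, so that $|I_j|\ge\rho2^j$. For $y\in I_j$ put $\xi_y=(-1)^{d(y)-m}$. For distinct $y,z\in I_j$,
$$\mathbb E\xi_y=\prod_t(1-2p(t,y))^m,\qquad\mathbb E\xi_y\xi_z=\prod_t(1-2p(t,y)-2p(t,z))^m .$$
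All factors are positive by (4.1). Hence $\mathbb E\xi_y\xi_z\le\mathbb E\xi_y\,\mathbb E\xi_z$, and $\sum_{y\in I_j}\xi_y$ has variance at most $|I_j|$. By (2.2), the sum of $p(t,y)$ over $2^{j+1}<t\le2^{j+2}$ is at least $1/4$, so $0\le\mathbb E\xi_y\le1/e$. By Chebyshev's inequality, each parity occurs for at least a quarter of $I_j$, except with probability $O(2^{-j})$. These probabilities sum to $o(1)$.

Given $t$, choose $j$ with $2^{j+2}\le t<2^{j+3}$. Each parity occurs for at least $\rho t/32$ vertices $y\in I_j$, and each of these has $p(t,y)\ge1/(2t)$. ∎

*Proof of Proposition 4.2.* Fix an ascending dart $e$ and a dart $e'$. Reveal the target of $e$, then the targets of the slots of that vertex, and so on, until the ascending walks of depth at most $r-1$ in $T_r(e)$ are known. If they do not end at distinct light vertices, then (a) fails and we stop. Otherwise, let $E^*$ be the set of the $m^r$ slots owned by the endpoints of the ascending walks of depth $r-1$. None of these slots has been examined. Reveal all slots outside $E^*$. The targets $Y_f$, $f\in E^*$, remain independent with their original laws.

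Let $G^-$ be the graph obtained by sending each slot of $E^*$ to its own new vertex of degree one. This graph is determined by what was revealed. Let $\tau$ and $\tau'$ be the branches $T_{r+1}(e)$ and $T_{r+1}(e')$ computed in $G^-$. The ascending walks of depth at most $r$ form a complete $m$-ary subtree $U$ of $\tau$, whose nodes of depth $r$ are indexed by $E^*$. Let $X_f$ be the degree of $Y_f$ in $G^-$.

Suppose that (a) and (b) hold in $G_n$. The $Y_f$ are then distinct, and they are the only vertices of $G_n$ whose incident slots differ in $G^-$. By (b), no node of $T_r(e')$ ends at any $Y_f$. So the branch $T_{r+1}(e')$ of $G_n$ is isomorphic to $\tau'$. By (a), the only node of $T_r(e)$ that ends at $Y_f$ is the node $f$ of $U$, and in $G_n$ it has $d(Y_f)-1=X_f$ extensions. So the branch $T_{r+1}(e)$ of $G_n$ is $\tau$ with $X_f$ leaves attached at each $f$. Condition (c) says that this enlarged tree is isomorphic to the known tree $\tau'$.

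Let $\mathcal B$ be the event that every $X_f$ has largest conditional atom at most $1-\rho/128$. It is determined by what was revealed. Provided we did not stop, the event of Lemma 4.3 implies $\mathcal B$, because the degrees in $G_n$ and $G^-$ differ at no more than $m^r$ vertices of $[n]$, and $m^r\pi\to0$. On $\mathcal B$, Lemma 2.2 bounds the conditional probability of (a)–(c) by $\exp(-m^{r-k_0})\le n^{-4}$. There are at most $(2mn)^2$ pairs of darts. ∎

### 4.3 Ambiguous vertices form small clusters

*Proof of Theorem 1.6.* Assume the conclusions of Proposition 3.1, Lemma 4.1, and Proposition 4.2. The rest of the argument is deterministic. Put $M=2s+1$ and $R=r+4+M$. Suppose, for a contradiction, that $S$ is a connected set of $M+1$ vertices, all $R$-ambiguous. They are all light.

We begin with an observation. Let $\theta:V_k(x)\to V_k(x')$ be an isomorphism, and let $\omega$ be a node of depth $j$. The nodes within distance $k-j$ of $\omega$ form a copy of the $(k-j)$-view of the endpoint of $\omega$. So the endpoints of $\omega$ and $\theta\omega$ have isomorphic $(k-j)$-views. By Proposition 3.1, if $j\le k-2$, then
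$$\text{the endpoints of $\omega$ and $\theta\omega$ are both light, or are the same heavy vertex.} \tag{4.2}$$

**Step 1. Choosing terminals.** Call two distinct vertices *mates* if their $(r+4)$-views are isomorphic. We construct a set $X\supseteq S$ of *terminals*, and $u,v\in X$, such that every terminal has a mate in $X$ and lies within light distance $3M$ of $\{u,v\}$.

If every vertex of $S$ has a mate within light distance $2M$, add one such mate for each vertex and take any $u=v\in S$.

Otherwise, some $u\in S$ has no such mate. Since $u$ is $R$-ambiguous, there is an isomorphism $\theta:V_R(u)\to V_R(v)$ for some light $v$ at light distance more than $2M$ from $u$. For $x\in S$, choose a path $\omega_x$ from $u$ to $x$ inside $S$, and let $x'$ be the endpoint of $\theta\omega_x$. Both walks have length at most $M$, and by (4.2) both visit only light vertices. Hence $x'\ne x$. Since $R-M=r+4$, the vertices $x$ and $x'$ are mates. Take $X=S\cup\{x':x\in S\}$.

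Write $F=F(u,v)$. As $3M+r+2\le\ell$, a walk of length at most $r+2$ from a terminal lies in $F$ whenever all its vertices except possibly the last are light.

Obtain $K$ from $F$ by repeatedly deleting vertices of degree one that are not terminals. Each component of $F$ contains a terminal, so every non-terminal vertex of $K$ has degree at least two in $K$. The deletions preserve the difference between the numbers of edges and vertices, so $|E(K)|-|V(K)|\le s$.

**Step 2. Every edge of $G_n$ at a terminal belongs to $K$.** Suppose that an edge $e_0$ from a terminal $x$ to a vertex $b$ was deleted. Then $e_0$ is a bridge of $F$, and the component $P$ of $b$ in $F-e_0$ is a tree without terminals. A non-backtracking walk in $F$ that starts from $x$ along $e_0$ stays in $P$, and is the unique path in $F$ from $x$ to its endpoint.

Let $x'\in X$ be a mate of $x$, and let $\theta:V_{r+4}(x)\to V_{r+4}(x')$ be an isomorphism. Since $x'\notin P\cup\{x\}$,
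$$\operatorname{dist}_F(x',z)>\operatorname{dist}_F(x,z)\quad\text{for all }z\in P. \tag{4.3}$$

Let $\Omega$ be the set of non-backtracking walks in $G_n$ of length at most $r+2$ that start from $x$ along $e_0$. We claim that they all end at light vertices. If not, let $\omega\in\Omega$ be a shortest one that ends at a heavy vertex $h$. Then $\omega$ lies in $F$, so $h\in P$ and $\omega$ has length $\operatorname{dist}_F(x,h)$. By (4.2), the walk $\theta\omega$ also lies in $F$ and ends at $h$. It has the same length, which contradicts (4.3).

It follows that the walks of $\Omega$ lie in $F$ and end at distinct light vertices of $P$. By (4.2), their images under $\theta$ also lie in $F$.

The light vertex $b$ owns $m\ge2$ slots, so there is an ascending dart $e$ from $b$ whose slot is not $e_0$. Let $e'$ be the second dart of the walk $\theta(e_0e)$. We have just shown that (a) of Proposition 4.2 holds, and $\theta$ gives (c). The nodes of depth $r$ of $T_r(e)$ end at vertices $z\in P$ with $\operatorname{dist}_F(x,z)=r+2$, while all nodes of $T_r(e')$ end within $F$-distance $r+2$ of $x'$. So (b) follows from (4.3). This contradicts Proposition 4.2.

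**Step 3. Counting edges.** By Step 2, terminals have the same degree in $K$ as in $G_n$. In particular, $K$ has minimum degree at least two. The connected set $S$ spans at least $M$ edges, and each $y\in S$ is the target of exactly $d(y)-m$ slots. Therefore
$$M\le\sum_{y\in S}(d(y)-m)\le\sum_{y\in V(K)}(d_K(y)-2)=2\big(|E(K)|-|V(K)|\big)\le2s,$$
which is false. ∎

## 5 The assembly radius for $m\ge2$

The upper bound is now immediate. For the lower bound we construct a blocking configuration, in the sense of [15], by exchanging two edges, as in [11].

### 5.1 Bare trees

A *bare tree* of depth $k$ is a family of distinct vertices $y_\omega$, indexed by the words $\omega$ of length at most $k$ over $[m]$, with two properties:

- (i) for $|\omega|<k$ and $i\in[m]$, the slot $(y_\omega,i)$ has target $y_{\omega i}$;
- (ii) no other slot has its target in the family.

The *level* of $y_\omega$ is $|\omega|$, and the *root* is the vertex of level $0$. Such roots are a variant of the minimally connected vertices that Caravenna, Garavaglia, and van der Hofstad [3] use to bound the diameter from below. We need their depth up to an additive constant. The next lemma also holds for $m=1$.

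**Lemma 5.1.** *Let $A=32m+\log(4/\rho)$. Let $k=k(n)$ satisfy $N:=\sum_{j=0}^km^j\le\log n$, and let $\lambda_0,\dots,\lambda_k\ge\log^{-2}n$ have sum at most $1/2$. If*
$$n\,e^{-AN}\prod_{j=0}^k\lambda_j^{m^j}\to\infty, \tag{5.1}$$
*then with high probability $G_n$ contains two vertex-disjoint bare trees of depth $k$.*

*Proof.* Choose disjoint intervals $J_0,\dots,J_k\subseteq(n/2,n]$ of lengths $\lambda_jn$, with $J_{j+1}$ to the left of $J_j$. A *candidate* is a family $Y$ of distinct regular vertices $y_\omega\in J_{|\omega|}$. By (W3), there are at least $\prod_j(\rho\lambda_jn/2)^{m^j}$ candidates. Let $Q$ count those that are bare trees.

By (2.2), each of the $N-1$ slots in (i) has its prescribed target with probability at least $1/(2n)$. Also, a slot of any vertex $t$ hits $Y$ with probability $p(t,Y)\le16N/n$. So a candidate is bare with probability at least
$$(2n)^{-(N-1)}(1-16N/n)^{mn}\ge(2n)^{-(N-1)}e^{-32mN}.$$
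Hence $\mathbb EQ$ is at least the expression in (5.1).

In a bare tree, the root is the target of no slot and every other vertex is the target of exactly one. Any vertex of the tree therefore determines the root, and the root determines the tree. Thus distinct bare trees of depth $k$ are disjoint.

For disjoint candidates $Y$ and $Y'$, apply $1-p(t,Y)-p(t,Y')\le(1-p(t,Y))(1-p(t,Y'))$ to every slot prescribed by neither. The probability that both are bare is then at most $(1-16N/n)^{-2N}=1+o(1)$ times the product of the two probabilities. So $\mathbb EQ^2\le\mathbb EQ+(1+o(1))(\mathbb EQ)^2$, and $Q\ge2$ with high probability. ∎

### 5.2 Exchanging two branches

*Proof of Theorem 1.3.* Let $R$ and $M$ be as in Theorem 1.6, and assume its conclusion. Lemma 2.3 with $D=M-1$ gives $r_*(G_n)\le R+M$.

For the lower bound, let $k$ be the largest integer with $m^k\le\log n/(4A+10)$, and put $\lambda_j=2^{j-k-2}$. Then $N\le2m^k$ and $\sum_jm^j(k-j+2)\le6m^k$. The expression in (5.1) is therefore at least $n\exp(-(2A+5)m^k)\ge\sqrt n$. So we may assume that $G_n$ contains two disjoint bare trees of depth $k$. Call their roots $a$ and $a'$.

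Let $b$ and $b'$ be the targets of $(a,1)$ and $(a',1)$, and obtain $\widetilde G$ by exchanging these two targets. We show that $G_n$ and $\widetilde G$ have the same $k$-deck but are not isomorphic. This gives $r_*(G_n)>k=\log_m\log n-O(1)$.

**The decks agree.** Deleting $a$ and $a'$ from either graph gives the same graph $G^\circ$, and splits the two trees into $2m$ *limbs*. By (ii), no edge joins two limbs, and only vertices of level $k$ have neighbors outside the two trees. So a path in $G^\circ$ from level $i$ of one limb to level $j$ of another has length at least $2k+2-i-j$.

Consider the $k$-ball of a vertex $z$. If $z$ is outside the two trees, its ball contains neither root and is the same in both graphs. If $z$ is a root, its ball is a complete $m$-ary tree in both graphs.

Now let $z$ have level $i\ge1$, and let $B$ be its $k$-ball in $G^\circ$. Then $B$ meets the other limbs only at levels at least $k+2-i$. In either graph, the ball of $z$ consists of $B$, the root attached to the limb of $z$, and levels $1,\dots,k-i$ of the other $m-1$ limbs at that root. The added part is a tree of the same shape in both graphs. It is joined to $B$ by a single edge, at the same vertex of $B$. So the two balls are isomorphic.

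**The graphs are not isomorphic.** Let $z$ be at distance at least $R-k$ from $\{a,a',b,b'\}$. A non-backtracking walk of length at most $R$ from $z$ is the same in both graphs until it first crosses an exchanged edge. At most $k-1$ steps then remain. In both graphs, the shape of the branch $T_{k-1}$ of an exchanged edge depends only on whether it is crossed towards a root or away from it. Hence $z$ has isomorphic $R$-views in the two graphs. If $z$ is also not $R$-ambiguous in $G_n$, then every isomorphism $\widetilde G\to G_n$ must fix $z$.

Put $i_0=R-k+1$, which is bounded. Every limb contains a path through the levels $i_0,\dots,i_0+M$. All its vertices are at distance at least $R-k$ from $\{a,a',b,b'\}$, and by Theorem 1.6 one of them is not $R$-ambiguous. Choose such a vertex $z$ in a limb of $a$ in $G_n$ that does not contain $b$, and such a vertex $z'$ in the limb containing $b'$. An isomorphism would fix both. But their distance is at most $2(i_0+M)$ in $\widetilde G$ and at least $2(k-i_0-M)$ in $G_n$. For large $n$, no isomorphism exists. ∎

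## 6 The assembly radius of trees

Let $m=1$ and $\delta<\infty$. Fix $\varepsilon\in(0,1)$ and write $\ell_0=\log n/\log\log n$. Here the heavy vertices alone cut the graph into pieces of the right diameter.

**Lemma 6.1.** *With high probability, $G_n$ has no path of length $\ell=\lceil(1+\varepsilon)\ell_0\rceil$ all of whose vertices are light.*

*Proof.* Light vertices satisfy $w_y<L/\Lambda$. Hence
$$\sum_{y\text{ light}}w_y^2\le LW_n/\Lambda=O(Ln^{2\chi-1}).$$
With $n_2=\lfloor nL^{-1/(1-\chi)}\rfloor$, we also have
$$\sigma:=\sum_{y\text{ light}}2w_yy^{-\chi}\le\frac{2L}\Lambda\sum_{y\le n_2}y^{-\chi}+4\sum_{y=n_2+1}^n\frac{w_y}{W_y}\le O(1)+4\log\frac{W_n}{W_{n_2}}=O(\log\log n).$$

Along any path in $G_n$, the labels decrease to a minimum and then increase. Bound the probability of each edge of a light path by $2w_yt^{-\chi}$, using (2.1), and group the factors by vertex. Suppose first that the minimum is interior, and that the two arms have $i$ and $\ell-i$ edges. Each end $t$ contributes $2t^{-\chi}$, the minimum $y$ contributes $w_y^2$, and every other vertex $y$ contributes $2w_yy^{-\chi}$. The order of the vertices within an arm is forced. So the expected number of such paths is at most
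$$O(n^{2-2\chi})\cdot O(Ln^{2\chi-1})\sum_{i=1}^{\ell-1}\frac{\sigma^{\ell-2}}{(i-1)!\,(\ell-i-1)!}=O(nL)\,\frac{(2\sigma)^{\ell-2}}{(\ell-2)!}.$$
In the same way, monotone paths contribute at most $O(n^{1-\chi})W_n\sigma^{\ell-1}/(\ell-1)!$. Both bounds are at most $n^{-\varepsilon+o(1)}$. ∎

*Proof of Theorem 1.4.* By Proposition 3.1 and Lemma 6.1, with high probability every $2$-cluster is a tree of diameter less than $\ell$. It therefore has a $\lfloor\ell/2\rfloor$-center, and Lemma 2.3 gives $r_*(G_n)\le\ell/2+3$.

For the lower bound, apply Lemma 5.1 with $k=\lfloor(1-\varepsilon)\ell_0\rfloor$ and $\lambda_j=1/(2k+2)$. The expression in (5.1) is $n^{\varepsilon+o(1)}$, so with high probability there are two disjoint bare paths with $k+1$ vertices each. By (2.3) and (3.1), we may also assume that vertex $1$ has degree at least three.

The *leg* of a leaf is the path from that leaf up to, but not including, the nearest vertex of degree at least three. The two bare paths lie in two disjoint legs, with $K_2\ge K_1\ge k+1$ vertices. Move the leaf of the first leg to the end of the second. This increases the sum of the squared leg lengths, so the new tree is not isomorphic to $G_n$.

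Let $r=\lfloor k/2\rfloor$. Both legs have at least $2r$ vertices before and after the move. So the $r$-balls of the vertices outside these legs do not change, and neither do those of the first $r$ vertices of each leg, counted from its attached end. In a leg with $K\ge2r$ vertices, the ball of each remaining vertex is a path with $r$ vertices on one side of the root and $j$ on the other. Each value $j<r$ occurs once, and $j=r$ occurs $K-2r$ times. Since the move preserves $K_1+K_2$, it preserves the $r$-deck. Thus $r_*(G_n)>\lfloor k/2\rfloor$. As $\varepsilon$ is arbitrary, the theorem follows. ∎

## 7 A general discussion on assembly in growing networks

Preferential attachment enters the proofs only through Lemma 2.1. Theorems 1.3, 1.4, and 1.6 therefore hold for every graph with independent targets, as in Section 2.1, whose weights satisfy (W1)–(W3) for some $\chi\in(0,1)$.

The proofs also explain why the power-law exponent does not affect the leading term. Hubs are identified at radius two, whatever their size. The obstruction to assembly lies among the last $n/2$ vertices, where all these models behave alike up to constant factors. The diameter, in contrast, changes its order as $\delta$ crosses zero [2, 3, 8].

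Two questions are left open. For $m\ge2$, we do not determine the bounded term in Theorem 1.3; it is natural to ask whether $r_*(G_n)$ is concentrated on two consecutive values. For the uniform attachment tree ($m=1$, $\delta=\infty$), the lower bound argument of Section 6 still applies, but we do not prove a matching upper bound.
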